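# Scaling relations for the adjacent edge model of explosive percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove near-critical scaling relations for the adjacent edge rule of D'Souza and Mitzenmacher, in which a random vertex is joined to the smallest of $d\ge2$ random components. No scaling ansatz is made. Up to constants, the component size distribution at the critical point determines the tail of the distribution at nearby times, the giant component, and every moment, with one cutoff size on both sides of the transition. Thus if one of the standard critical exponents exists, they all exist and obey the predicted relations. We also show that the critical points of the bounded size equations increase to the true critical point, and we find the exact order of the error.

---

When a random graph is grown by choosing among a few random edges at each step, the giant component can appear late and very abruptly [1]. D'Souza and Mitzenmacher [2] observed that this persists when the candidate edges share a vertex, and that such local rules have simple evolution equations. For their adjacent edge (AE) rule they showed that each bounded size version reaches a critical point. They found numerically that these points approximate the critical point of the unbounded rule, and that its exponents differ from those of the Erdős–Rényi model. The discontinuity suggested by the simulations in [1,2] is a finite size effect, since Riordan and Warnke proved that all such transitions are continuous [3].

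Critical behavior is understood rigorously for bounded size rules [4], which belong to the Erdős–Rényi universality class [5]. For general unbounded rules, convergence is known until the susceptibility diverges [6], but this does not give the critical behavior. Da Costa et al. [7] developed a scaling theory for a related rule, and Hoagland and Durrett [8] derived relations among the exponents of the AE rule. Both assume that the component size distribution has a power law scaling form.

Here we remove that assumption for the AE rule, for every number of choices. Our result is modeled on Kesten's theorem for planar percolation [9], which expresses near-critical quantities through critical ones without assuming that exponents exist. The methods are different, and rely on the rule being local.

We start with $n$ isolated vertices. At each step we draw $v_0,\dots,v_d$ independently and uniformly, and join $v_0$ to the first of $v_1,\dots,v_d$ whose component is smallest. One unit of time is $n$ steps. Let $x_k(t)$ be the limiting fraction of vertices in components of size $k$. Put $s_k=1-\sum_{j<k}x_j$ and $y_k=s_k^d-s_{k+1}^d$. The equations of [2] are

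$$\frac{dx_k}{dt}=k\Big(\sum_{i+j=k}x_iy_j-x_k-y_k\Big),\qquad x_k(0)=\mathbf 1_{k=1}.\tag{1}$$

The first $K$ equations are closed for every $K$, so the differential equation method [4,10] gives convergence at all times.

Let $\rho=1-\sum_kx_k$, $m_p=\sum_kk^px_k$ and $W=m_1$. Let $X,Y$ be independent with laws $(x_k)$ and $(y_k)$, the missing mass being placed at infinity. For real $u\ge0$ write $s(u)=s(u,t)=P(X>u)$, so that $P(Y>u)=s(u)^d$. Since components only grow, $s(u,t)$ is nondecreasing in $t$.

We use three results of Riordan and Warnke.

1) The size $C_1$ of the largest component satisfies $C_1/n\to\rho(t)$ in probability, and $\rho$ is continuous [3, Theorem 3]. The hypothesis that the rule is merging holds, because two components of size at least $\lambda n$ are joined in the next step with probability at least $\lambda^{d+1}$.

2) There is $t_c\in(0,1]$ such that $\rho=0$ on $[0,t_c)$, the $x_k$ decay exponentially in $k$ uniformly on compact subsets of $[0,t_c)$, and $W\to\infty$ as $t\uparrow t_c$ [6, Theorem 1 and the remarks after it].

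3) With high probability, if $\lambda n$ vertices lie in components of size at least $k$, then $C_1>\lambda n/(d+1)^2$ after $\lceil4n/(\lambda^dk)\rceil$ more steps [3, Lemma 4]. In the limit, whenever $u>0$ and $s(u,t)>0$,

$$\rho\Big(t+\frac{4}{u\,s(u,t)^d}\Big)\ge\frac{s(u,t)}{(d+1)^2}.\tag{2}$$

The bounded size rule with bound $K$ joins $v_0$ to $v_1$ when all $d$ candidates lie in components larger than $K$, and otherwise follows the AE rule. It has the same $x_1,\dots,x_K$, and its susceptibility obeys [2]

$$\frac{dW_K}{dt}=2W_K\Big[\sum_{k\le K}ky_k+s(K)^{d-1}\Big(W_K-\sum_{k\le K}kx_k\Big)\Big],\qquad W_K(0)=1.\tag{3}$$

Let $t_K$ be the time at which $W_K$ diverges. This is the quantity computed in [2].

Throughout, $c$ and $C$ are positive constants depending only on $d$, which may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. Define the critical tail and the cutoff size by

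$$a(u)=s(u,t_c),\qquad k_\varepsilon=\min\{k\in\mathbb N:\ \varepsilon k\,a(k)^d\ge1\}.$$

**Theorem.** *Let $d\ge2$. There is $b>0$ such that, for $1\le u\le v$,*

$$c\,(u/v)^{1/d-b}\le\frac{a(v)}{a(u)}\le C\,(u/v)^b.\tag{4}$$

*For $0<\varepsilon\le t_c/2$, either sign in $t=t_c\pm\varepsilon$, and all $u\ge1$,*

$$c\,a(u)\,e^{-Cu/k_\varepsilon}\le\sum_{k>u}x_k(t)\le C\,a(u)\,e^{-cu/k_\varepsilon}.\tag{5}$$

*For the same $\varepsilon$ and every integer $p\ge1$, with constants for $m_p$ that also depend on $p$,*

$$\rho(t_c+\varepsilon)\asymp\varepsilon\,\rho'(t_c+\varepsilon)\asymp a(k_\varepsilon),\qquad m_p(t_c\pm\varepsilon)\asymp k_\varepsilon^p\,a(k_\varepsilon).\tag{6}$$

*Finally, $t_K$ is nondecreasing in $K$, and*

$$t_c-t_K\asymp\frac1{K\,a(K)^d}.\tag{7}$$

In particular $t_c$ is the percolation threshold. By (4), $\varepsilon k_\varepsilon a(k_\varepsilon)^d\asymp1$. Hence (6) gives two relations that involve no exponents:

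$$\varepsilon\,W(t_c\pm\varepsilon)\,\rho(t_c+\varepsilon)^{d-1}\asymp1,\qquad\varepsilon\,k_\varepsilon\,\rho(t_c+\varepsilon)^d\asymp1.\tag{8}$$

Now write $\approx$ when the ratio of logarithms tends to one, and consider the statements

$$a(k)\approx k^{2-\tau},\quad\rho(t_c+\varepsilon)\approx\varepsilon^\beta,\quad W(t_c\pm\varepsilon)\approx\varepsilon^{-\alpha_\pm},\quad k_\varepsilon\approx\varepsilon^{-1/\sigma},\quad t_c-t_K\approx K^{-\sigma}.$$

By (4) and (6)–(8), any one of these implies all the others, with

$$\alpha_+=\alpha_-=1+(d-1)\beta,\qquad\frac1\sigma=1+d\beta,\qquad\tau=2+\frac{\beta}{1+d\beta},\qquad0<\beta<\infty.$$

These are the relations obtained in [8] from a scaling ansatz. For $d=2$, the estimate $\alpha\simeq1.13$ of [2] would give $\tau\simeq2.10$, matching the value measured separately there. It would also give an error of order roughly $K^{-0.79}$ for the bounded size calculation.

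The proof has seven steps. The main task, in steps 1, 2 and 4, is to show that only one range of component sizes is evolving at any time. Steps 3, 5 and 6 control the tail, and step 7 treats the bounded size rules. We use Eq. (1) in the form

$$\frac d{dt}\sum_k\frac{f(k)}k\,x_k=E\big[f(X+Y)-f(X)-f(Y)\big].\tag{9}$$

This holds at all times for finitely supported $f$, with $f(\infty)=0$. For $t<t_c$ it also holds for $f$ of polynomial growth, by the exponential tails. Primes denote time derivatives.

**1)** We first bound the growth of the mean size of the chosen component. For an integer $K\ge1$ let

$$q_K=E\min(Y,K)=\int_0^Ks(u)^d\,du,$$

and for $t<t_c$ let $q=EY$. We claim that

$$q_K'\le(d+1-\eta)\,q_K^2,\qquad\eta=\frac{d(d-1)}{2d-1}>0.\tag{10}$$

Let $H(z)=\int_0^{\min(z,K)}s(u)^{d-1}du$. Then $q_K'=d\sum_{i<K}x_i'\,(H(i)-H(K))$. Applying (9) with $f(i)=i(H(i)-H(K))$, frozen at the current time, gives

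$$q_K'=d\,E\big[X(H(X+Y)-H(X));\,X<K\big]+d\,E\big[Y(H(X+Y)-H(Y));\,Y<K\big].$$

In the first term, $H(X+Y)-H(X)\le s(X)^{d-1}\min(Y,K)$. Since $d\,x_i\,s(i)^{d-1}\le y_i$, this term is at most $q_K^2$.

For the second term put $R_j=E[\min(Y,K);\,Y>j]$, so that $R_j\ge\int_j^Ks^d$. For $j<K$, Hölder's inequality gives

$$E[H(X+j)-H(j)]=\int_0^{K-j}s(u)\,s(j+u)^{d-1}du\le q_K^{1/d}R_j^{1-1/d}.$$

Also $jy_j=R_{j-1}-R_j$ and $R_0=q_K$. The second term is therefore at most

$$d\,q_K^{1/d}\int_0^{q_K}z^{1-1/d}dz=\frac{d^2}{2d-1}\,q_K^2=(d-\eta)\,q_K^2.$$

This proves (10). Integrating in time and letting $K\to\infty$ shows that $q$ satisfies the same inequality for $t<t_c$.

**2)** Next we identify the dominant size below $t_c$. Define

$$\xi=m_2/W,\qquad h=W/\xi,\qquad g=E[Y^2]/\xi.$$

Equation (9) gives $W'=2Wq$ and $m_2'=3m_2q+3WE[Y^2]$, so

$$(\log\xi)'=q+3g,\qquad(\log h)'=q-3g.\tag{11}$$

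Under the probability density $s(u)/W$, the increasing function $u$ and the decreasing function $s(u)^{d-1}$ are negatively correlated. This says that $g\le q$.

Let $\Lambda=q/(\xi h^d)$. By (10) and (11),

$$(\log\Lambda)'\le-\eta q+3(d-1)g.$$

Markov's inequality gives $s(u)\le W/u=h\xi/u$. Splitting $E[Y^2]=2\int u\,s(u)^d\,du$ at $u=\lambda\xi$, we obtain

$$E[Y^2]\le2\lambda\xi q+(h/\lambda)^{d-1}m_2,\qquad\text{that is,}\qquad g/q\le2\lambda+\lambda^{1-d}/\Lambda.$$

With $\lambda=\eta/(12(d-1))$, we see that $\Lambda$ decreases whenever it exceeds a certain constant. Since $\Lambda(0)=1$, it follows that $q\le C\xi h^d$.

By Hölder's inequality,

$$\int_0^{\delta\xi}s\le(\delta\xi)^{1-1/d}q^{1/d}\le C\delta^{1-1/d}W.$$

Fix $\delta\in(0,1)$ so that the right side is at most $W/4$. We also have $\int_{2\xi}^\infty s\le m_2/(4\xi)=W/4$. Thus $\int_{\delta\xi}^{2\xi}s\ge W/2$, and

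$$s(\delta\xi)\ge h/4,\qquad s(8\xi)\le h/8.\tag{12}$$

The first bound implies $q\ge c\,\xi h^d$ and $g\ge c\,\xi h^d$. Inserted into (2), it also gives $t_c-t\le C/(\xi h^d)$.

Conversely, the nondecreasing function $q$ tends to infinity at $t_c$, since $W$ does. By (10), $(1/q)'\ge-(d+1)$, so $1/q\le(d+1)(t_c-t)$. Altogether,

$$q\asymp g\asymp\xi h^d\asymp\frac1{t_c-t}\qquad(0\le t<t_c).\tag{13}$$

For $0<\varepsilon\le t_c$, let $\xi_\varepsilon$ and $h_\varepsilon$ be the values of $\xi$ and $h$ at time $t_c-\varepsilon$. As $\varepsilon$ decreases to $0$, $\xi_\varepsilon$ increases continuously from $1$ to $\infty$. Let $\varepsilon_u$ be the inverse function, so that $\xi_{\varepsilon_u}=u$. By (11) and (13),

$$(v/u)^c\le\varepsilon_u/\varepsilon_v\le(v/u)^C\qquad(1\le u\le v).\tag{14}$$

The same two equations show that changing $\varepsilon$ by a bounded factor changes $\xi_\varepsilon$ and $h_\varepsilon$ by bounded factors. We use this freely.

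**3)** We now show that $\xi$ is an exponential cutoff below $t_c$. Let $z_p=m_p/(h\xi^p)$. Then $z_1=1$, and $z_p\ge1$ by Jensen's inequality. Equations (9) and (11) give, for $p\ge2$,

$$z_p'=-3(p-1)g\,z_p+\sum_{j=2}^p\binom{p+1}j z_{p+1-j}\,\frac{E[Y^j]}{\xi^{j-1}}.$$

For $u\ge\xi/2$ we have $s(u)^d\le s(u)(W/u)(2h)^{d-2}$. Splitting $E[Y^j]=j\int u^{j-1}s(u)^d\,du$ at $\xi/2$ and using (13), we get

$$E[Y^j]\le\xi^{j-1}q+2(2h)^{d-2}Wm_{j-1}\le Cq\,\xi^{j-1}z_{j-1},$$

with $C$ independent of $j\ge2$.

Let $Z_p=\sup_{t<t_c}z_p$. We have $g\ge cq$, $z_p(0)=1$ and $\binom{p+1}{i+1}\le\frac32(p-1)\binom pi$ for $i\ge1$. The equation for $z_p$ therefore yields

$$\frac{Z_p}{p!}\le C\sum_{i=1}^{p-1}\frac{Z_i}{i!}\,\frac{Z_{p-i}}{(p-i)!}.$$

Comparison with the recursion for the Catalan numbers gives $Z_p\le p!\,(4C)^{p-1}$. Summing the exponential series proves, for $t=t_c-\varepsilon$,

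$$\sum_kx_k(t)\big(e^{ck/\xi_\varepsilon}-1\big)\le Ch_\varepsilon.\tag{15}$$

**4)** Next we show that the tail at a given size stops growing, up to a constant factor, once $\xi$ has passed that size. For $t<t_c$ let $F(u)=E(1-u/X)_+$. Then $s(2u)/2\le F(u)\le s(u)$, and $s=F-u\,\partial_uF$ almost everywhere. For $X,Y\ge0$,

$$(X+Y-u)_+-(X-u)_+-(Y-u)_+=\int_0^u\mathbf 1\{X>u-v,\ Y>v\}\,dv.$$

Hence (9) gives, for $u\ge K$,

$$\partial_tF(u)=\int_0^us(u-v)\,s(v)^d\,dv\ge s(u)\,q_K.$$

Let $\Phi_K=\int_K^\infty F^d\,du$. Integration by parts gives $\int_K^\infty F^{d-1}s\,du\ge(1+1/d)\Phi_K$. Therefore $\Phi_K'\ge(d+1)q_K\Phi_K$, and together with (10),

$$\big(\log(\Phi_K/q_K)\big)'\ge\eta\,q_K.\tag{16}$$

Locality is essential here. Because $v_0$ is uniform, a large component absorbs small ones at a rate proportional to its size, however rare large components are. By (16), this makes the large sizes outgrow the small ones.

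Let $t_0$ be the time at which $\delta\xi=4K$, so that $t_c-t_0\asymp\varepsilon_K$. At that time $F\ge h/8$ on $[K,2K]$ by (12). Hence $\Phi_K\ge cq\ge cq_K$ at $t_0$.

Put $c_0=1/(4(d+1))$. Let $t_1$ be the first time $t\ge t_0$ with $(t_c-t)q_K\le c_0$. It exists and is less than $t_c$, because $q_K\le K$. If $t_1>t_0$, then equality holds at $t_1$. Using (16) and $\Phi_K\le q\le C/(t_c-t)$, we find

$$c\Big(\frac{t_c-t_0}{t_c-t_1}\Big)^{\eta c_0}\le\frac{\Phi_K(t_1)}{q_K(t_1)}\le\frac C{c_0}.$$

In either case, $t_c-t_1\asymp\varepsilon_K$.

Inequality (10) is valid beyond $t_c$. It gives $1/q_K\ge2(d+1)(t_c-t_1)$ up to time $t_c+(t_c-t_1)$. Since $Ks(K)^d\le q_K$, Eq. (13) yields

$$s(K,t)\le Ch_{\varepsilon_K}\qquad(t\le t_c+c\,\varepsilon_K).\tag{17}$$

In the other direction, (12) and monotonicity in time give

$$s(u,t)\ge c\,h_{\varepsilon_u}\qquad\text{whenever } u\ge1\text{ and }t\ge t_c-\varepsilon_{u/\delta}.\tag{18}$$

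Taking $t=t_c$ in both bounds, we obtain for $u\ge1$

$$a(u)\asymp h_{\varepsilon_u},\qquad u\,a(u)^d\asymp1/\varepsilon_u.\tag{19}$$

Together with (14), this proves the lower bound in (4). It also shows that $k_\varepsilon\asymp\xi_\varepsilon$ and $a(k_\varepsilon)\asymp h_\varepsilon$.

Now apply (17) with $K=\lfloor u/M\rfloor$, where the constant $M$ is so large that $c\,\varepsilon_K\ge\varepsilon_u$. This gives

$$s(u,t)\le Ca(u)\qquad(u\ge1,\ t\le t_c+\varepsilon_u),\tag{20}$$

the case $u<M$ being trivial. By the lower bound in (4), for $t\le t_c+\varepsilon$ and $0<u\le\xi_\varepsilon$,

$$s(u,t)\le Ch_\varepsilon(\xi_\varepsilon/u)^{1/d-b},\qquad\int_0^{\xi_\varepsilon}s\le C\xi_\varepsilon h_\varepsilon,\qquad\int_0^{\xi_\varepsilon}s^d\le\frac C\varepsilon.\tag{21}$$

In particular $\rho(t_c+\varepsilon)\le s(\xi_\varepsilon,t_c+\varepsilon)\le Ch_\varepsilon$. For the reverse bound, apply (2) at $t_c$ with $u$ a large constant multiple of $\xi_\varepsilon$. By (14) and (19), this makes $4/(u\,a(u)^d)\le\varepsilon$. We conclude that

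$$\rho(t_c+\varepsilon)\asymp h_\varepsilon\qquad(0<\varepsilon\le t_c).\tag{22}$$

**5)** To bound the tail from below we follow the component of one vertex, as in the mass flow description of coagulation [11]. The argument refines the survival estimate in [3, Lemma 5].

Write $y_i=w_ix_i$, where $w_i=\sum_{l=0}^{d-1}s_i^ls_{i+1}^{d-1-l}$. Consider the Markov process on $\mathbb N\cup\{\infty\}$ that starts at $1$ and jumps from $i$ to $i+j$ at rate

$$i\,(y_j+w_ix_j),\qquad1\le j\le\infty,$$

where $x_\infty=\rho$ and $y_\infty=\rho^d$. Its forward equations are linear and triangular, and $(x_k)$ solves them by (1). Hence its law at time $t$ is that of $X$.

Fix $\varepsilon\le t_c/2$ and abbreviate $\xi=\xi_\varepsilon$ and $h=h_\varepsilon$ in this step. By (12) there is a constant $\delta_1\in(0,1)$ such that, throughout $J=[t_c-2\varepsilon,\,t_c-\varepsilon]$,

$$P(\delta_1\xi<X\le8\xi)\ge ch,\qquad P(\delta_1\xi<Y\le8\xi)\ge ch^d.\tag{23}$$

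Call a jump *large* if its size exceeds $8\xi$. For $i>\delta_1\xi$ and $t\le t_c+\varepsilon$, Eq. (21) gives $w_i\le d\,s(i/2)^{d-1}\le Ch^{d-1}$. Large jumps from $i$ therefore have total rate at most $Cih^d\le Ci/(\xi\varepsilon)$. The remaining jumps have mean drift at most

$$i\Big(\int_0^{8\xi}s^d+w_i\int_0^{8\xi}s\Big)\le\frac{Ci}\varepsilon.$$

Condition on the process lying in $(\delta_1\xi,8\xi]$ at time $t_c-2\varepsilon$, an event of probability at least $ch$. From then on, let $\tilde X$ be the process with large jumps suppressed. Fix $u\ge\xi$.

After $l-1$ jumps of size greater than $\delta_1\xi$, we have $\tilde X\ge l\delta_1\xi$. By (13) and (23), the next such jump then occurs at rate at least $cl/\varepsilon$ during $J$. By comparison with a Yule process, at least $N$ such jumps occur in $J$ with probability at least $(1-e^{-c})^N$. Thus $\tilde X$ exceeds $u$ during $J$ with probability at least $e^{-Cu/\xi}$.

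When it first exceeds $u$, it is at most $9u$. The drift bound, Gronwall's inequality and Markov's inequality then show that $\tilde X(t_c+\varepsilon)\le Cu$ with conditional probability at least $1/2$. Given such a path, the probability that no large jump occurs is at least $e^{-Cu/\xi}$. We have proved

$$\sum_{u<k\le Cu}x_k(t)\ge c\,h_\varepsilon\,e^{-Cu/\xi_\varepsilon}\qquad(u\ge\xi_\varepsilon,\ |t-t_c|\le\varepsilon).\tag{24}$$

Taking $t=t_c$ and $u=\xi_\varepsilon$ gives $a(Cu)\le(1-c)\,a(u)$ for all large $u$. Iterating proves the upper bound in (4), after decreasing $b$ if necessary.

**6)** We now extend (15) to $t=t_c+\varepsilon$, where $\varepsilon\le t_c$. We follow characteristics of the generating function, as is standard for the multiplicative coagulation kernel [12]. For finite $K$ put

$$U(\theta,t)=1-\sum_{k\le K}x_ke^{\theta k},\qquad V(\theta,t)=1-\sum_{k\le K}y_ke^{\theta k}.$$

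Equation (1) gives $\partial_tU\ge-\partial_\theta(UV)$, because the product $UV$ contains additional nonnegative terms with $i+j>K$.

Let $t_*=t_c+\varepsilon/2$, and solve $\theta'=V(\theta,t)$ from $\theta(t_*)=0$. Since $V(0,t)=s(K,t)^d>0$ and $V\le1$, the solution exists for all later times and is nonnegative. Along it,

$$U'\ge-U\,\partial_\theta V,\qquad\text{where }\partial_\theta V\le0.$$

Thus $U$ remains at least its initial value $s(K,t_*)\ge\rho(t_*)>0$. Concavity of $V$ in $\theta$ gives $V-\theta\,\partial_\theta V\ge V(0,t)$, so

$$(\theta U)'\ge U\,(V-\theta\,\partial_\theta V)\ge\rho(t_*)^{d+1}.$$

As $U\le s(K,t)$, at time $t=t_c+\varepsilon$ we have $\theta\ge\varepsilon\rho(t_*)^{d+1}/(2s(K,t))$, while $U$ is still positive. Letting $K\to\infty$ gives

$$\sum_kx_k(t)\,e^{\theta_*k}\le1,\qquad\theta_*=\frac{\varepsilon\,\rho(t_*)^{d+1}}{2\rho(t)}.$$

By (13) and (22), $\theta_*\asymp1/\xi_\varepsilon$. Subtracting $\sum_kx_k=1-\rho(t)$ and using (22) proves (15) for $t=t_c+\varepsilon$.

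We can now assemble (5) and (6), recalling that $k_\varepsilon\asymp\xi_\varepsilon$ and $a(k_\varepsilon)\asymp h_\varepsilon$.

For $u\ge\xi_\varepsilon$, the bounds in (5) are (15) and (24). Indeed, $a(u)/h_\varepsilon$ lies between $c\,\xi_\varepsilon/u$ and $C$, and this factor is absorbed by the exponentials. For $u\le\xi_\varepsilon$, the upper bound is (20). The lower bound follows from (24), with $\varepsilon$ replaced by $\min(\varepsilon_u,t_c/2)$ and $u$ by the corresponding value of $\xi$.

The estimate $m_p\asymp h_\varepsilon\xi_\varepsilon^p$ follows from (15) and from (24) at $u=\xi_\varepsilon$. The estimate for $\rho$ is (22). Finally, (15) allows us to sum (1) over $k$ above $t_c$, which justifies the identity used in [8]:

$$\rho'=\rho^dW+\rho\sum_kky_k.$$

The first term is of order $h_\varepsilon^{d+1}\xi_\varepsilon\asymp h_\varepsilon/\varepsilon$. The second is at most $Ch_\varepsilon/\varepsilon$, since (21) gives

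$$\sum_kky_k\le\int_0^{\xi_\varepsilon}s^d+Ch_\varepsilon^{d-1}W\le C/\varepsilon.$$

This completes the proof of (4)–(6).

**7)** It remains to treat the bounded size rules. For $t<t_c$ let

$$W^*=\sum_{k>K}kx_k,\qquad D=s(K)^{d-1}W^*-\sum_{k>K}ky_k.$$

The minimum of $d$ sizes is at most the first of them, so $0\le D\le s(K)^{d-1}W$. From (3) and $W'=2Wq$, the function $\omega=1-W/W_K$ satisfies the linear equation

$$\omega'=2D\,(1-\omega)+2s(K)^{d-1}W\,\omega,\qquad\omega(0)=0.$$

Thus $\omega\ge0$, and $W_K$ diverges when $\omega$ first reaches $1$. Until then,

$$2D\le\omega'\le2s(K)^{d-1}W.\tag{25}$$

While $\xi(t)\le K$, Eqs. (11), (13) and (15) give $s(K)^{d-1}W\le Ce^{-cK/\xi}(\log\xi)'$. Hence, up to the time at which $\xi=K/M$,

$$\omega\le C\int_M^\infty e^{-cz}\,\frac{dz}z,$$

which is less than $1$ for a large constant $M$. By (14), $t_c-t_K\le C\varepsilon_K$. For $K<M$ this bound is trivial.

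Now suppose $\xi(t)\ge MK$, with $M\ge1/\delta$. Equations (4), (18) and (19) give

$$s(K)\ge c\,a(K)\ge cM^bh,\qquad W=\xi h\ge cM^{1/2}Ka(K).$$

By (21), $W-W^*\le\int_0^Ks\le CKa(K)$. If $M$ is a large enough constant, then $W^*\ge W/2$ and

$$s(K)^{d-1}W^*\ge cM^{b(d-1)}\xi h^d\ge2q.$$

So $D\ge q\ge c/(t_c-t)$. By (25), $\omega$ reaches $1$ no later than $t_c-c\,\varepsilon_{MK}$. Therefore $t_c-t_K\asymp\varepsilon_K$, which is (7) by (19).

For monotonicity, evaluate the bracket in (3) at the value $W_{K+1}$, first with bound $K$ and then with bound $K+1$. The first minus the second equals

$$\big(s(K)^{d-1}-s(K+1)^{d-1}\big)\Big(W_{K+1}-\sum_{k\le K+1}kx_k-(K+1)\,s(K+1)\Big).$$

This is nonnegative because $W_{K+1}\ge W$. Thus $W_{K+1}$ is a subsolution of the equation for $W_K$. It follows that $W_{K+1}\le W_K$ and $t_K\le t_{K+1}$. $\square$

In summary, the near-critical behavior of the AE rule in the limit $n\to\infty$ is determined, up to constants, by its critical tail. The scaling relations hold without an ansatz, the two sides of the transition share one cutoff size, and the bounded size equations give increasing lower bounds on $t_c$ with an error of known order. We have not proved that the critical tail is an exact power law, so the existence and value of the one remaining exponent are not settled here. Our estimates concern tails rather than individual $x_k$. The proof also does not cover the triangle rule of [2], in which the largest sampled component is never selected and the argument for (16) is unavailable.

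---

[1] D. Achlioptas, R. M. D'Souza, and J. Spencer, Science **323**, 1453 (2009).

[2] R. M. D'Souza and M. Mitzenmacher, Phys. Rev. Lett. **104**, 195702 (2010); arXiv:1001.5030.

[3] O. Riordan and L. Warnke, Ann. Appl. Probab. **22**, 1450 (2012).

[4] J. Spencer and N. Wormald, Combinatorica **27**, 587 (2007).

[5] O. Riordan and L. Warnke, *The phase transition in bounded-size Achlioptas processes*, arXiv:1704.08714.

[6] O. Riordan and L. Warnke, Random Struct. Algorithms **47**, 174 (2015); arXiv:1204.5068.

[7] R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. Lett. **105**, 255701 (2010); Phys. Rev. E **90**, 022145 (2014).

[8] B. Hoagland and R. Durrett, *Critical behavior of two-choice rules: a class of Achlioptas processes*, arXiv:2305.05837.

[9] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[10] N. C. Wormald, Ann. Appl. Probab. **5**, 1217 (1995).

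[11] M. Deaconu, N. Fournier, and E. Tanré, Ann. Probab. **30**, 1763 (2002).

[12] G. Menon and R. L. Pego, Commun. Pure Appl. Math. **57**, 1197 (2004).
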